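\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\p}{\partial}

\title{All identities of Pan--Sun type for Bernoulli polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B68; Secondary 05A19, 13E10}

\begin{document}

\begin{abstract}
Pan and Sun extended the identities of Miki and Matiyasevich to Bernoulli polynomials in two variables. We determine all identities of that shape, with arbitrary coefficients and any number of factors. We then allow arbitrary independent complex affine arguments. Every identity is shown to be generated, uniformly in its weight, by the classical linear formulas and the two-variable identities, and the latter cannot be omitted.
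\end{abstract}

\maketitle

\section{Introduction}

Put $B(t)=t/(e^t-1)$. The Bernoulli polynomials and numbers are defined through
\[
B(t)e^{xt}=\sum_{k=0}^\infty B_k(x)\frac{t^k}{k!},\qquad B_k=B_k(0).
\]
With $H_n=1+1/2+\cdots+1/n$, Miki's identity \cite{Mi} of 1978 reads
\[
\sum_{k=2}^{n-2}\frac{B_kB_{n-k}}{k(n-k)}-\sum_{k=2}^{n-2}\binom nk\frac{B_kB_{n-k}}{k(n-k)}=\frac2nH_nB_n\qquad(n\ge4).
\]
In 2004 Pan and Sun \cite[Theorem 1.1]{PS} found its polynomial form: for $n>1$,
\begin{multline}\label{PS}
\sum_{k=1}^{n-1}\frac{B_k(x)B_{n-k}(y)}{k(n-k)}
-\sum_{l=1}^n\binom{n-1}{l-1}\frac{B_l(x-y)B_{n-l}(y)+B_l(y-x)B_{n-l}(x)}{l^2}\\
=\frac{H_{n-1}}n\bigl(B_n(x)+B_n(y)\bigr)+\frac{B_n(x)-B_n(y)}{n(x-y)}.
\end{multline}
Their extension of Matiyasevich's identity is the mixed derivative of \eqref{PS}. Replacing $B_l(x-y)$ by $B_l(x-y+1)=B_l(x-y)+l(x-y)^{l-1}$ absorbs the last fraction. So \eqref{PS} has the shape
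\begin{multline}\label{shape}
\sum_{k=0}^n\bigl(\alpha_kB_k(x)B_{n-k}(y)+\beta_kB_k(y-x)B_{n-k}(x)\\
+\gamma_kB_k(x-y+1)B_{n-k}(y)\bigr)=0.
\end{multline}

Later Sun and Pan \cite{SP} obtained an identity of this shape with two free parameters, and Fu, Pan and Zhang \cite{FPZ} extended it to any number of factors. Other convolutions of higher order appear in \cite{DV,HASA}, and Huang \cite{Hu} gave an algebraic method for producing identities in one generating variable. These works construct identities. Our aim is to find \emph{all} of them, a problem for which we know no earlier solution.

We begin with the arguments used in \cite{PS,SP,FPZ}. Let $Q_n$ be the space of homogeneous complex polynomials of degree $n$ in the differences of $x_0,\dots,x_d$, and write $\p_i=\p/\p x_i$. For $0\le i\le d$ define a linear map $\cB_i$ on $Q_n$ by
\[
\cB_i\Bigl(\prod_{j\ne i}(x_j-x_i)^{k_j}\Bigr)=\prod_{j<i}B_{k_j}(x_j-x_i+1)\prod_{j>i}B_{k_j}(x_j-x_i).
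\]
An \emph{interval} is a nonempty set of consecutive elements of $\{0,\dots,d\}$.

\begin{theorem}\label{T1}
Let $d\ge2$, $n\ge0$ and $p_0,\dots,p_d\in Q_n$. The following are equivalent.

{\rm(i)} $\sum_{i=0}^d\cB_i(p_i)=0$.

{\rm(ii)} $\sum_{i=0}^d\cB_i(p_i)$ has no monomial of degree greater than $n-d$.

{\rm(iii)} There are $f_J\in Q_{n+1}$, one for each interval $J$, such that
\[
\sum_{j\in J}\p_jf_J=0\ \text{ for all }J,\qquad p_i=\sum_{J\ni i}\p_if_J\ \text{ for all }i.
\]
The tuples $(p_0,\dots,p_d)$ with these properties form a space of dimension
\begin{equation}\label{dim}
(d+1)\binom{n+d-1}{d-1}-\binom{n+d}d+\binom nd.
\end{equation}
If $n\ge d-1$, then $n-d$ cannot be replaced by $n-d+1$ in {\rm(ii)}.
\end{theorem}

The single interval $J=\{0,\dots,d\}$ gives the $\binom{n+d}{d-1}$ identities of \cite[Lemma 1]{FPZ}, which generalize a formula of Carlitz and imply the theorems of that paper. They do not suffice in general: for $d=3$ the dimension \eqref{dim} is larger by $2n$.

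\begin{corollary}\label{C1}
Equation \eqref{shape} holds as soon as its homogeneous parts of degrees $n$ and $n-1$ vanish. The identities \eqref{shape} form a space of dimension $n+2$, with the basis
\begin{multline}\label{basis}
kB_{k-1}(x)B_l(y)+lB_k(x)B_{l-1}(y)-k\sum_{j=0}^l\binom ljB_j(y-x)B_{k+l-1-j}(x)\\
-l\sum_{j=0}^k\binom kjB_j(x-y+1)B_{k+l-1-j}(y)=0,
\end{multline}
where $k,l\ge0$ and $k+l=n+1$.
\end{corollary}

\begin{proof}
Take $d=2$ and $(x_0,x_1,x_2)=(0,x,y)$, and use $B_j(1-x)=(-1)^jB_j(x)$. Then (i) becomes \eqref{shape}, and \eqref{dim} equals $n+2$. The $n+2$ linearly independent tuples $p_i=-\p_i\bigl((x_1-x_0)^k(x_2-x_0)^l\bigr)$ satisfy (iii) and give \eqref{basis}.
\end{proof}

Now we remove the restriction on the arguments, and we also admit polynomial coefficients and mixed weights. To say what it means for one identity to follow from others, we replace the Bernoulli numbers by indeterminates $a_0,a_1,\dots$ and set
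\[
A(t)=\sum_{j=0}^\infty a_j\frac{t^j}{j!},\qquad A_k(x)=\sum_{j=0}^k\binom kja_jx^{k-j}.
\]
A superscript $B$ will denote the substitution $a_j=B_j$. This substitution annihilates the \emph{basic relations}
\begin{gather*}
A_k(x+1)-A_k(x)-kx^{k-1},\tag{I}\\
A_k(mx)-m^{k-1}\sum_{j=0}^{m-1}A_k\Bigl(x+\frac jm\Bigr),\qquad A_k(1-x)-(-1)^kA_k(x),\tag{II}\\
\text{the left side of \eqref{basis} with $A$ in place of $B$.}\tag{III}
\end{gather*}

A \emph{frame} is a list $L_1,\dots,L_d$ of affine functions on $\C^d$ whose linear parts are linearly independent. A \emph{term} is an expression
\[
q\cdot A_{k_1}(L_1)\cdots A_{k_r}(L_r)\,L_{r+1}^{k_{r+1}}\cdots L_d^{k_d},
\]
where the $L_i$ form a frame, $0\le r\le d$ and $q\in\C[x_1,\dots,x_d]$. Its \emph{weight} is $\kappa=k_1+\cdots+k_d$. It has \emph{type} $(\cL,D,n)$ if all $L_i$ lie in the set $\cL$ and
\[
n-D\le\kappa\le\kappa+\deg q\le n+D.
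\]
Thus $D=0$ means constant coefficients and weight exactly $n$.

To form a \emph{multiple} of a basic relation, take a frame and substitute $L_1$ for $x$, and in (III) also $L_2$ for $y$. Then multiply by a polynomial $q$, and by one factor $A_{k_i}(L_i)$ or $L_i^{k_i}$ for each remaining $L_i$. The result is displayed as a linear combination of terms. It has a given type if all these terms do. Here is our main result.

\begin{theorem}\label{T2}
Let $d\ge1$ and $D\ge0$ be integers, and let $\cL$ be any finite set of affine functions on $\C^d$. There are a finite set $\cL'$ of affine functions on $\C^d$ and an integer $K$ with the following property. For every integer $n$ and every linear combination $\Phi$ of terms of type $(\cL,D,n)$, these statements are equivalent.

{\rm(i)} $\Phi^B=0$.

{\rm(ii)} $\Phi^B$ has no monomial of degree greater than $n-K$.

{\rm(iii)} As a polynomial in the $x_i$ and $a_j$, $\Phi$ is a linear combination of multiples of {\rm(I)} of type $(\cL',D+d,n)$ and multiples of {\rm(II)} and {\rm(III)} of type $(\cL',D,n)$.
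\end{theorem}

The substance of (iii) is that $\cL'$ does not depend on $n$ and the weights stay near $n$. Without these restrictions (I) alone would do, since it determines the Bernoulli numbers. With them, Theorem \ref{T3} shows that (III) is indispensable. Theorem \ref{T2} also covers products containing Euler polynomials, because $(k+1)E_k(x)=2B_{k+1}(x)-2^{k+2}B_{k+1}(x/2)$.

Section 2 contains the proofs. It uses several known ideas: the telescoping of generating functions from \cite{FPZ}, Macaulay's duality between polynomials and differential operators, and the reduction to triangular systems familiar from partial fractions and the Steinberg module (cf.\ \cite{SV,CRR}). That reduction yields an identity only after it has been differentiated several times. We recover the identity itself by an induction over subspaces. In Section 3 we show that neither the relation (III) nor the special arguments in \eqref{shape} can be dispensed with.

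\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Our first lemma is a standard form of Newton interpolation.

\begin{lemma}\label{L1}
Let $S=\C[s_1,\dots,s_d]$ and $s_0=0$. Suppose that $G_0,\dots,G_d\in S$ and that $s_j-s_i$ divides $G_j-G_i$ whenever $i<j$. Then there is a unique $G\in S[z]$ of degree at most $d$ with $G(s_i)=G_i$ for all $i$.
\end{lemma}

\begin{proof}
Uniqueness is clear. Let $F\in S[z]$ have degree less than $j$ and interpolate at $s_0,\dots,s_{j-1}$. Then $G_j-F(s_j)$ is divisible by each of the pairwise coprime forms $s_j-s_i$ with $i<j$. So it equals $c\prod_{i<j}(s_j-s_i)$ with $c\in S$, and $F+c\prod_{i<j}(z-s_i)$ interpolates at $s_j$ too.
\end{proof}

Let $V=\C^d$ and $P=\C[x_1,\dots,x_d]=\bigoplus_nP_n$, graded by degree. For $z\in V$ put $\p_z=\sum z_i\p_i$. A power series $G(u)$ in $u=(u_1,\dots,u_d)$ acts on polynomials as $G(\p)$. For example, $e^{z\cdot u}$ acts as translation by $z$. A family of polynomials has \emph{width at most $K$} if the degrees of all their monomials lie in $[n,n+K]$ for a single integer $n$.

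\begin{lemma}\label{L2}
Let $\Omega\subset V$ be finite and let $K\ge0$. There is a product $h$ of operators $\p_{\mu-\lambda}$, with distinct $\lambda,\mu\in\Omega$, such that for every family $(p_\lambda)$ of width at most $K$,
\[
\sum_{\lambda\in\Omega}p_\lambda(x+\lambda)=0\quad\Longrightarrow\quad hp_\lambda=0\ \text{ for all }\lambda.
\]
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$, for all $K$ at once. If $|\Omega|\le1$, take $h=1$. Otherwise fix $\mu\in\Omega$, put $E=\sum x_i\p_i$, and let the degrees lie in $[n,n+K]$. The operator $\prod_{j=n}^{n+K}(E+\p_\mu-j)$ turns $p_\lambda(x+\lambda)$ into $\tilde p_\lambda(x+\lambda)$, where
\[
\tilde p_\lambda=\prod_{j=n}^{n+K}(E+\p_{\mu-\lambda}-j)\,p_\lambda .
\]
Here $\tilde p_\mu=0$, and the new family has width at most $2K+1$. If $p_{\lambda,n}$ is the part of degree $n$ of $p_\lambda$, then the part of degree $n-K-1$ of $\tilde p_\lambda$ is $\p_{\mu-\lambda}^{K+1}p_{\lambda,n}$.

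By induction, a fixed product of the required form annihilates $p_{\lambda,n}$ for all $\lambda\ne\mu$. Using two choices of $\mu$, we get one that annihilates every $p_{\lambda,n}$. Applying it to the given relation lowers the bound on the width by one. After $K+1$ such steps all the polynomials vanish.
\end{proof}

Let $e_1,\dots,e_N\in V$ be linearly independent over $\Q$, let $\Lambda=\bigoplus\Z e_j$, and fix an integer $M\ge1$. The \emph{level} of a nonzero rational combination of the $e_j$ is the index of its last nonzero coordinate, which we call its \emph{leading coordinate}. The zero vector has level $0$. A pair $(v,w)$, with $v\in\Lambda$ and $w=(w_1,\dots,w_r)\in\Lambda^r$, is \emph{normal} if
\begin{itemize}
\item the $w_i$ have levels $0<j_1<\cdots<j_r$ and leading coordinates $M$;
\item the coordinates of $v$ with indices $j_1,\dots,j_r$ lie in $[0,M)$.
\end{itemize}
For a triple $\nu=(v,w,b)$ with $(v,w)$ normal and $b\in\Z_{\ge0}^r$, put
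\[
G_\nu(u)=e^{v\cdot u}\prod_{i=1}^rA^{(b_i)}(w_i\cdot u),
\]
where $A^{(j)}$ is the $j$th derivative of the series $A$.

\begin{lemma}\label{L3}
Given finitely many distinct such triples $\nu$ and an integer $K\ge0$, there is a product $h$ of operators $\p_z$, with $z\in\Lambda\setminus\{0\}$, such that for every family $(p_\nu)$ of width at most $K$,
\[
\sum_\nu G_\nu^B(\p)p_\nu=0\quad\Longrightarrow\quad hp_\nu=0\ \text{ for all }\nu.
\]
\end{lemma}

\begin{proof}
We first show, by induction on $N$, that the functions
\[
g_\nu=e^{v\cdot u}\prod_{i=1}^r(e^{w_i\cdot u}-1)^{-b_i-1}
\]
are linearly independent over $\C$. The case $N=0$ is trivial. The functions $X_j=e^{e_j\cdot u}$ are algebraically independent. We have $g_\nu=g_{\nu'}f$, where $\nu'$ is a triple for $e_1,\dots,e_{N-1}$ and $f$ is one of
\[
X_N^k\quad(k\in\Z),\qquad \frac{X_N^k}{(cX_N^M-1)^j}\quad(0\le k<M,\ j\ge1),
\]
with $c$ a Laurent monomial in $X_1,\dots,X_{N-1}$. The pair $(\nu',f)$ determines $\nu$. By uniqueness of partial fractions, these $f$ are linearly independent over $\C(X_1,\dots,X_{N-1})$. This completes the induction.

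We may assume that our set of triples is closed under decreasing the entries of $b$. The function $\beta=1/(e^t-1)$ satisfies $\beta'=-\beta-\beta^2$. Hence the $j$th derivative of $B=t\beta$ is $(-1)^jj!\,t\beta^{j+1}$ plus a $\C[t]$-linear combination of $\beta,\dots,\beta^j$. It follows that
\[
G_{v,w,b}^B=\sum_{b'\le b}c_{w,b,b'}(u)\,g_{v,w,b'}
\]
with polynomials $c_{w,b,b'}$, where $c_{w,b,b}$ is a nonzero constant times $\prod_i(w_i\cdot u)$. Put
\begin{equation}\label{tri}
\rho_{v,w,b'}=\sum_{b\ge b'}c_{w,b,b'}(\p)\,p_{v,w,b}.
\end{equation}
The width of this family is bounded in terms of the given data.

Let $\Delta(u)$ be the product of the denominators of the $g_\nu$, and write $\Delta g_\nu=\sum_{\lambda\in\Lambda}\gamma_{\nu\lambda}e^{\lambda\cdot u}$. Applying $\Delta(\p)$ to the assumed relation gives
\[
\sum_\lambda\Bigl(\sum_\nu\gamma_{\nu\lambda}\rho_\nu\Bigr)(x+\lambda)=0.
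\]
By Lemma \ref{L2}, a fixed product $h_0$ of the required form annihilates every inner sum. The constant matrix $(\gamma_{\nu\lambda})$ has independent rows, so $h_0\rho_\nu=0$ for all $\nu$. Descending induction on $b'$ in \eqref{tri} now shows that $p_{v,w,b'}$ is annihilated by $h_0$ times a fixed power of $\prod_i\p_{w_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The graded ring $S=\C[u_0,\dots,u_d]/(u_0+\cdots+u_d)$ acts on $\bigoplus Q_n$ by $u_i\mapsto\p_i$, and the pairing $S_n\times Q_n\to\C$ is perfect. Put $s_i=\sum_{j<i}u_j$, so that $s_0=s_{d+1}=0$ and $S=\C[s_1,\dots,s_d]$. With $W=\prod_{j=0}^dB(u_j)$ we have
\[
\cB_i=e^{s_i}\prod_{j\ne i}B(u_j)=W\,\frac{e^{s_{i+1}}-e^{s_i}}{u_i}=W\sum_{k\ge0}\frac{h_{k,i}}{(k+1)!},
\]
where $h_{k,i}=(s_{i+1}^{k+1}-s_i^{k+1})/u_i\in S_k$.

For an interval $J$ with least element $a$, put $u_J=\sum_{j\in J}u_j$. Then
\[
\sum_{i\in J}\cB_i(\p_if)=We^{s_a}(e^{u_J}-1)f,
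\]
and this vanishes when $u_Jf=0$. So (iii) implies (i), which trivially implies (ii).

Since $W$ preserves the degree of every nonzero polynomial, (ii) means that
\begin{equation}\label{Rk}
R_k:=\sum_{i=0}^dh_{k,i}\,p_i=0\qquad(0\le k<d).
\end{equation}
Assume this. Let $(g_i)\in S_n^{d+1}$ be orthogonal to all tuples of the form (iii). To prove (iii) it suffices to show that $\sum g_ip_i=0$.

For each interval $J$, the element $\sum_{i\in J}u_ig_i$ is orthogonal to the kernel of $u_J$ on $Q_{n+1}$, so it lies in $u_JS_n$. Thus the sums $G_i=\sum_{j<i}u_jg_j$ satisfy the hypothesis of Lemma \ref{L1}, and $G_0=G_{d+1}=0$. By uniqueness the interpolating polynomial is homogeneous, so
\[
G(z)=\sum_{k<d}c_kz^{k+1}\quad\text{with }c_k\in S_{n-k}.
\]
Therefore $g_i=(G(s_{i+1})-G(s_i))/u_i=\sum_kc_kh_{k,i}$, and $\sum_ig_ip_i=\sum_kc_kR_k=0$.

Finally, consider the map $(p_i)\mapsto(R_k)_{k<d}$ from $Q_n^{d+1}$ to $\bigoplus_{k<d}Q_{n-k}$. Its transpose is injective. Indeed, if $\sum_kc_kh_{k,i}=0$ for all $i$, then $\sum_{k<d}c_kz^{k+1}$ has the $d+1$ roots $s_0,\dots,s_d$. So the map is onto, and its kernel has dimension \eqref{dim}. If $n\ge d-1$, surjectivity also gives a tuple with $R_0=\cdots=R_{d-2}=0$ and $R_{d-1}\ne0$. For this tuple $\sum\cB_i(p_i)$ has degree exactly $n-d+1$.
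\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (iii) implies (i), and (i) implies (ii). We prove the converses in four steps.

\medskip
(a) \emph{Operator form of the basic relations.}
For $v\in V$ and linearly independent $w_1,\dots,w_r\in V$, set
\[
T_{v,w}=e^{\p_v}A(\p_{w_1})\cdots A(\p_{w_r}).
\]
Complete $w$ to a basis of $V$, let $\ell_1,\dots,\ell_d$ be the dual basis, and put $L_i(x)=\ell_i(x+v)$. Every frame arises in this way, and
\[
T_{v,w}\prod_{i=1}^d\ell_i^{k_i}=\prod_{i\le r}A_{k_i}(L_i)\prod_{i>r}L_i^{k_i}.
\]
We shall use the following rules, in which the dots stand for unchanged vectors:
\begin{gather}
T_{v+w_1,w}\,p\equiv T_{v,w}\,p+T_{v,(w_2,\dots)}\,\p_{w_1}p,\label{r1}\\
T_{v,w}\,p\equiv\frac1m\sum_{j=0}^{m-1}T_{v+jw_1,(mw_1,\dots)}\,p,\qquad
T_{v,w}\,p\equiv T_{v-w_1,(-w_1,\dots)}\,p,\label{r2}\\
T_{v,w}\,\p_{w_1+w_2}p\equiv T_{v,(w_2,w_1+w_2,\dots)}\,\p_{w_1}p+T_{v+w_1,(w_1,w_1+w_2,\dots)}\,\p_{w_2}p.\label{r3}
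\end{gather}
If $p$ is a monomial in the $\ell_i$, the difference of the two sides is a multiple of (I), (II) or (III) respectively. (For the multiplication formula the substituted function is $L_1/m$.) For fixed $v$, $w$ and $m$, these multiples involve finitely many affine functions, whatever $p$ is. The rules may also be multiplied by any $q\in P$.

\medskip
(b) \emph{The module of identities.}
Let $\mathcal F$ be the finite set of pairs $(v,w)$ which come from frames in $\cL$ and $0\le r\le d$. Put
\[
Y_n=\bigoplus_{(v,w)\in\mathcal F}\ \bigoplus_{j=-D}^DP_{\le D-j}\otimes P_{n+j},\qquad Y=\bigoplus_{n\in\Z}Y_n.
\]
The map $\varphi(q\otimes p)=q\,T_{v,w}\,p$ sends $Y_n$ onto the span of the terms of type $(\cL,D,n)$. Define $\p_z:Y_n\to Y_{n-1}$ by
\[
\p_z(q\otimes p)=q\otimes\p_zp+\p_zq\otimes p,
\]
where the first tensor keeps the index $j$ and the second gets the index $j+1$. Then $Y$ is a graded module over $S=\C[\p_1,\dots,\p_d]$, and $\varphi$ is $S$-linear. Let $X$ be the graded submodule with $X_n=\{\eta\in Y_n:\varphi(\eta)^B=0\}$.

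The graded submodules of $Y$ satisfy the descending chain condition. For $P$ this follows from Hilbert's basis theorem, because the orthogonal complement of a graded submodule of $P$ is a homogeneous ideal of $S$. Filtering $Y$ by $j$ gives finitely many quotients, each a finite sum of shifted copies of $P$. So the condition passes to $Y$.

For each $K$, the $\eta\in Y_n$ such that $\varphi(\eta)^B$ has no monomial of degree greater than $n-K$ form a graded submodule of $Y$. These submodules decrease, and their intersection is $X$. Hence one of them equals $X$. For this $K$, (ii) implies (i).

Call a graded subspace $X'\subset X$ \emph{good} if there is a finite set $\cL'$ such that $\varphi(\eta)$ satisfies (iii) for all $n$ and all $\eta\in X'_n$. Graded subspaces and finite sums of good subspaces are good. It remains to prove that $X$ is good.

Differentiating a basic relation with respect to $x$ or $y$ lowers $k$ or $l$ by one, up to a constant factor. Consequently,
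\begin{equation}\label{der}
\text{if $\Phi$ satisfies (iii) for $\cL'$ and $n$, then $\p_z\Phi$ does for $\cL'$ and $n-1$.}
\end{equation}

\medskip
(c) \emph{Reduction along a subspace.}
For a complex subspace $Z\subset V$ and an integer $k\ge1$, define the graded submodule
\[
X(Z,k)=\{\eta\in X:\ \p_z^k\eta=0\text{ for all }z\in Z\}.
\]
We claim that \emph{$hX(Z,k)$ is good for some product $h$, possibly empty, of operators $\p_z$ with $z\notin Z$.}

Let $\eta\in X(Z,k)_n$. In this step all bounds and all finite sets are independent of $n$ and $\eta$. By the \emph{$Z$-degree} of $p$ we mean the degree of $p(x+z)$ in $z\in Z$. The operators $1\otimes\p_z$ and $\p_z\otimes1$ on $Y$ commute, and $(\p_z\otimes1)^{2D+1}=0$. So $(1\otimes\p_z)^{k+2D}\eta=0$ for $z\in Z$. Thus $\varphi(\eta)$ is a sum of expressions $q\,T_{v,w}\,p$, with $q$ a monomial of degree at most $2D$ and $p$ homogeneous of bounded $Z$-degree.

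For $z\ne0$, a homogeneous $p$ can be written as $\p_zp^*$ with
\[
p^*=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,\ell^{j+1}\p_z^jp.
\]
Here $\ell$ is a linear form with $\ell(z)=1$, chosen to vanish on $Z$ if $z\notin Z$. The polynomial $p^*$ is homogeneous, and its $Z$-degree exceeds that of $p$ by at most one.

Let $z\mapsto\bar z$ be a projection of $V$ with kernel $Z$. Choose a basis $e_1,\dots,e_N$ of the $\Q$-span of all $\bar v$ and $\bar w_i$ with $(v,w)\in\mathcal F$. We transform each $q\,T_{v,w}\,p$ in three stages.

\emph{Stage 1.} Suppose that two of the $\bar w_i$, say $\bar w_1$ and $\bar w_2$, have the same positive level. By \eqref{r2} we may multiply $w_1$ and $w_2$ by nonzero integers so that their leading coordinates become opposite. Write $p=\p_{w_1+w_2}p^*$ and apply \eqref{r3}. In both new expressions the vectors are still linearly independent, and the sum of the levels is smaller. After boundedly many steps, the nonzero $\bar w_i$ in each expression have distinct levels. Use \eqref{r2} again to make all their leading coordinates equal to one positive number. After dividing the $e_j$ by a common integer, all $\bar v$ and $\bar w_i$ lie in $\Lambda=\bigoplus\Z e_j$. Let $M$ be the common leading coordinate.

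\emph{Stage 2.} Suppose that some $w_i$, say $w_1$, lies in $Z$. Then $\p_{w_1}^{s+1}p=0$ for a fixed $s$. By Vandermonde's determinant there is $\gamma(t)=\sum_{c=0}^s\gamma_ce^{ct}$ with $\gamma(t)\equiv B(t)\pmod{t^{s+1}}$. Writing $p=\p_{w_1}p^*$, we have $p=\gamma(\p_{w_1})(e^{\p_{w_1}}-1)p^*$. So \eqref{r1} gives
\begin{align*}
T_{v,w}\,p&=\sum_{c=0}^s\gamma_c\bigl(T_{v+(c+1)w_1,w}-T_{v+cw_1,w}\bigr)p^*\\
&\equiv\sum_{c=0}^s\gamma_c\,T_{v+cw_1,(w_2,\dots)}\,p.
\end{align*}
In this way we remove all $w_i\in Z$ without changing $\bar v$.

\emph{Stage 3.} Order the remaining $w_i$ by increasing level of $\bar w_i$. By \eqref{r1}, change $v$ by integer multiples of $w_r,w_{r-1},\dots,w_1$ in turn, until $(\bar v,\bar w)$ is normal. The additional expressions have smaller $r$ and are treated likewise.

These stages involve finitely many pairs $(v,w)$, hence a finite set $\cL'$ of affine functions. They leave $q$ unchanged and keep the $Z$-degrees bounded. Stage 1 uses only (II) and (III), and it preserves the weight. Stages 2 and 3 use only (I), with weights at most $1$ above and at most $d$ below the original one. We have therefore found a sum $\Psi$ of expressions $q\,T_{v,w}\,p$, with $(\bar v,\bar w)$ normal, such that $\varphi(\eta)-\Psi$ satisfies (iii). In particular $\Psi^B=0$.

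Now move each $q$ inside the operator by means of
\begin{equation}\label{comm}
x_i\,G(\p)p=G(\p)(x_ip)-\frac{\p G}{\p u_i}(\p)\,p.
\end{equation}
Then substitute the Taylor expansions
\[
e^{\p_v}=e^{\p_{\bar v}}\sum_{j\ge0}\frac{\p_{v-\bar v}^j}{j!},\qquad
A^{(b)}(\p_{w_i})=\sum_{j\ge0}A^{(b+j)}(\p_{\bar w_i})\frac{\p_{w_i-\bar w_i}^j}{j!}.
\]
Only boundedly many terms contribute, since $v-\bar v$ and $w_i-\bar w_i$ lie in $Z$. Collecting equal triples $\nu=(\bar v,\bar w,b)$, we obtain
\[
\Psi=\sum_\nu G_\nu(\p)\,p_\nu .
\]
Here $\nu$ runs over a fixed finite set, the family $(p_\nu)$ has bounded width, and the $p_\nu$ do not involve the $a_j$.

Since $\Psi^B=0$, Lemma \ref{L3} gives $hp_\nu=0$ for a fixed product $h$ of operators $\p_z$ with $z\in\Lambda\setminus\{0\}$. Such $z$ lie outside $Z$. It follows that $h\Psi=0$ \emph{identically in the $a_j$}. So $\varphi(h\eta)=h(\varphi(\eta)-\Psi)$, and the claim follows from \eqref{der}.

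\medskip
(d) \emph{Removal of the derivatives.}
We show by descending induction on $\dim Z$ that $X'=X(Z,k)$ is good for all $Z$ and $k$. Let $h=\p_{z_1}\cdots\p_{z_s}$ be as in (c). If $Z=V$, then $h=1$ and there is nothing more to prove.

In general, the descending chain condition gives an integer $a\ge1$ with $\p_{z_i}^aX'=\p_{z_i}^{a+1}X'$ for all $i$. For $\eta\in X'$ we can therefore find $\eta'\in X'$ with $\p_{z_i}^a(\eta-\p_{z_i}\eta')=0$. Thus $X'=\p_{z_i}X'+U_i$, where $U_i$ is the kernel of $\p_{z_i}^a$ on $X'$. The $U_i$ are graded submodules, so successive substitution yields
\[
X'=hX'+U_1+\cdots+U_s.
\]
Now $hX'$ is good by (c), and $U_i\subset X(Z+\C z_i,k+a)$ is good by induction. Hence $X'$ is good. The case $Z=0$ shows that $X$ is good, so (i) implies (iii).
\end{proof}

\section{Final remarks}

We end by showing that the identities \eqref{shape} cannot be replaced by the linear ones, and that their arguments are forced.

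\begin{theorem}\label{T3}
Let $d=2$.

{\rm(i)} Fix a finite set $\cL'$ and an integer $D'$. For all large $n$, some relation {\rm(III)} with $k+l=n+1$ is not a linear combination of multiples of {\rm(I)} and {\rm(II)} of type $(\cL',D',n)$.

{\rm(ii)} Let $L_1,L_2,L_3$ be affine functions, any two of which form a frame. The dimension of the space of identities
\[
\sum_{i<j}\sum_{k=0}^nc_{ijk}B_k(L_i)B_{n-k}(L_j)=0
\]
is unbounded in $n$ if and only if $L_1+L_2+L_3=1$ after some (possibly none) of the $L_i$ are replaced by $1-L_i$.
\end{theorem}

By an \emph{exponential polynomial} we mean a finite sum $\sum c_\lambda(u)e^{\lambda\cdot u}$ with $c_\lambda\in\C[u]$.

\begin{lemma}\label{L4}
Let the power series $G_0,\dots,G_s$ be quotients of exponential polynomials, with $G_0$ outside the $\C(u)$-span of the others. For each $K$ there is a nonzero $f\in\C[u]$ such that $f(\p)p_0=0$ whenever $\sum G_j(\p)p_j=0$ and $(p_j)$ has width at most $K$.
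\end{lemma}

\begin{proof}
Take a common denominator $\Delta$ and write $\Delta G_j=\sum_\lambda c_{j\lambda}(u)e^{\lambda\cdot u}$. By Lemma \ref{L2}, a fixed nonzero operator $h$ annihilates each $\sum_jc_{j\lambda}(\p)p_j$. By hypothesis there are polynomials $f_\lambda$ such that $\sum_\lambda f_\lambda c_{j\lambda}$ vanishes for $j\ge1$ but not for $j=0$. Take $f=h\sum_\lambda f_\lambda c_{0\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In two variables, the kernel of a fixed nonzero $f(\p)$ on $P_n$ has bounded dimension. Indeed, a nonzero homogeneous part of $f$, of degree $\kappa$, maps $P_n$ onto $P_{n-\kappa}$.

(i) Only finitely many $m$ can occur in the multiples of (II). Choose a prime $N$ dividing none of them, and specialize $A(t)=B(t)+B(t/N)$. Each of the series
\[
(e^t-1)A(t)-t,\qquad A(t)-e^{-t}A(-t),\qquad A(t)-\frac1m\sum_{j<m}e^{jt}A(mt)
\]
is then $t$ times a Laurent polynomial in $e^{t/N}$. For the last one, this holds because $Nj$ runs over all residues modulo $m$. By \eqref{comm}, every multiple of (I) or (II) of the given type becomes $\sum_{j=1}^sG_j(\p)p_j$, where the monomials of the $p_j$ have degrees $n+O(1)$. The list $G_1,\dots,G_s$ is fixed. Each of its members is an exponential polynomial, possibly multiplied by one factor $A^{(b)}(w\cdot u)$.

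The relations (III) with $k+l=n+1$ span $G_0(\p)P_{n+1}$. Here $G_0=u_1u_2(u_1+u_2)R$, where $F(t)=A(t)/t$ and
\[
R=F(u_1)F(u_2)-\bigl(e^{u_1}F(u_1)+F(u_2)\bigr)F(u_1+u_2).
\]
By Lemma \ref{L4}, it suffices to rule out $R=\sum_{j\ge1}r_jG_j$ with $r_j\in\C(u)$.

The points $2\pi i(a,b)$ with $a,b\in\Z$, $N\nmid a$ and $N\mid a+b$ are Zariski dense. Choose one at which all $r_j$ are regular, put $u=2\pi i(a,b)+t(\xi,1)$, and compare coefficients of $t^{-2}$. For $c\in\Z$, the residue of $F$ at $2\pi ic$ is $2$ if $N\mid c$, and $1$ otherwise. So $R$ contributes
\[
\frac1\xi-\Bigl(\frac1\xi+1\Bigr)\frac2{\xi+1}=-\frac1\xi.
\]
Each $r_jG_j$ contributes $H(\xi)/\ell(\xi)^c$ for some $c$, with polynomials satisfying $\deg\ell\le1$ and $\deg H\le c-2$. Such a function has residue $0$ at $\xi=0$, which is a contradiction.

(ii) The condition is sufficient by Corollary \ref{C1} and the reflection formula, applied to the arguments $x$, $1-y$ and $y-x$.

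Conversely, write $\sum\alpha_j(L_j-\frac12)=c$ with constants $c$ and $\alpha_j\ne0$. For the pair which omits $L_j$, take the generating variables $\alpha_k(s_k-s_j)$, where $k\ne j$. Up to a nonzero polynomial factor and a factor independent of $j$, the generating function of the products is then
\[
g_j=e^{-cs_j}\Big/\prod_{k\ne j}\sinh\frac{\alpha_k(s_k-s_j)}2.
\]
If the dimension is unbounded, Lemma \ref{L4} gives a relation $\sum r_jg_j=0$ with polynomials $r_j$, where say $r_1\ne0$.

For all large integers $a$, the function $r_1g_1$ has a pole along $s_2-s_1=2\pi ia/\alpha_2$, and only $r_2g_2$ can cancel it. So $r_2\ne0$ and $\alpha_1/\alpha_2\in\Z$. By symmetry all $r_j\ne0$ and all $\alpha_j/\alpha_k=\pm1$. After reflections and scaling we may take $\alpha_j=1$.

Clearing denominators gives $\sum_j\pm r_je^{-cs_j}\sinh\frac{s_k-s_l}2=0$, where $\{j,k,l\}=\{1,2,3\}$. The exponentials in the first summand must also occur in another one, so $c=\pm\frac12$. Thus $L_1+L_2+L_3$ is $1$ or $2$. In the latter case we reflect all three functions.
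\end{proof}

Our results have two limitations. The proof of Theorem \ref{T2} uses a chain condition, so it gives no explicit bound for $K$ or for the size of $\cL'$. Also, the arguments within each product must be independent. Identities such as Miki's arise from ours by specializing the variables, but we make no claim to classify the numerical relations among Bernoulli numbers.

\begin{thebibliography}{HASA}

\bibitem[CRR]{CRR} S. Charlton, D. Radchenko and D. Rudenko, \emph{Multiple polylogarithms and the Steinberg module}, arXiv:2505.02202.

\bibitem[DV]{DV} K. Dilcher and C. Vignat, \emph{General convolution identities for Bernoulli and Euler polynomials}, arXiv:1507.05356.

\bibitem[FPZ]{FPZ} A. M. Fu, H. Pan and F. Zhang, \emph{Symmetric identities on Bernoulli polynomials}, arXiv:0709.2593.

\bibitem[HASA]{HASA} Y. He, S. Araci, H. M. Srivastava and M. Abdel-Aty, \emph{Higher-order convolutions for Apostol-Bernoulli, Apostol-Euler and Apostol-Genocchi polynomials}, Mathematics \textbf{6} (2018), no.~12, 329.

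\bibitem[Hu]{Hu} I-C. Huang, \emph{Algebraic structures of Bernoulli numbers and polynomials}, arXiv:1005.0177.

\bibitem[Mi]{Mi} H. Miki, \emph{A relation between Bernoulli numbers}, J. Number Theory \textbf{10} (1978), 297--302.

\bibitem[PS]{PS} H. Pan and Z.-W. Sun, \emph{New identities involving Bernoulli and Euler polynomials}, arXiv:math/0407363.

\bibitem[SP]{SP} Z.-W. Sun and H. Pan, \emph{Identities concerning Bernoulli and Euler polynomials}, Acta Arith. \textbf{125} (2006), 21--39.

\bibitem[SV]{SV} A. Szenes and M. Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, arXiv:math/0202253.

\end{thebibliography}

\end{document}
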